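\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Be}{\bm e}
\newcommand{\Bg}{\bm g}
\newcommand{\Bm}{\bm m}
\newcommand{\Bn}{\bm n}
\newcommand{\Bu}{\bm u}
\newcommand{\Bv}{\bm v}
\newcommand{\Bx}{\bm x}
\newcommand{\By}{\bm y}
\newcommand{\BE}{\bm E}
\newcommand{\BG}{\bm G}
\newcommand{\BI}{\bm I}
\newcommand{\BM}{\bm M}
\newcommand{\BR}{\bm R}
\newcommand{\BW}{\bm W}
\newcommand{\BX}{\bm X}
\newcommand{\Bga}{\bm\gamma}
\newcommand{\Bnu}{\bm\nu}

\begin{document}
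\title{Sharp geometric rigidity and Korn inequalities\\ for shells with zero Gaussian curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shells of thickness $h$ with zero Gaussian curvature that are clamped at both ends of their generators. The second principal curvature may vanish and change sign in an arbitrary way. We prove that the best constants in the nonlinear geometric rigidity estimate and in the first Korn inequality are both comparable to $h^2/\ell_h^2$, where $\ell_h$ is the width of the widest almost flat strip of generators. For parabolic shells this shows that the $h^{3/2}$ Korn inequality of Grabovsky and Harutyunyan persists for deformations of any size. The nonlinear exponent was previously known only to lie between $3/2$ and $15/8$. A zero of order $m$ of the curvature gives the exponent $(2m+6)/(m+4)$, which is new already for the linear inequality. The proof cuts the shell into strips of width comparable to $\ell_h$ and shows that each strip is rigid on its own.
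\end{abstract}

\section{Introduction}
\label{sec:1}
The stiffness of an elastic body $\Omega\subset\mathbb R^3$ with respect to a space of displacements $V\subset H^1(\Omega;\mathbb R^3)$ is measured by the two constants
\begin{equation}
\label{constants}
K=\inf_{\Bu\in V\setminus\{0\}}\frac{\|e(\Bu)\|^2}{\|\nabla\Bu\|^2},\qquad
K^{\rm nl}=\inf_{\Bu\in V\setminus\{0\}}\frac{\|\dist(\BI+\nabla\Bu,SO(3))\|^2}{\|\nabla\Bu\|^2}.
\end{equation}
Here $e(\Bu)$ is the symmetric part of $\nabla\Bu$ and $\|\cdot\|$ is the norm of $L^2(\Omega)$. The first is the best constant in the first Korn inequality. The second is the best constant in the version with boundary conditions of the geometric rigidity estimate of Friesecke, James and M\"uller \cite{fjm02}. For every matrix $\BG$ we have
\begin{equation}
\label{linearize}
|\BG|\ge\lambda^{-1}\dist(\BI+\lambda\BG,SO(3))\longrightarrow\tfrac12|\BG+\BG^T|\quad\text{as }\lambda\to0^+,
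\end{equation}
so that $K^{\rm nl}\le K$. A lower bound on $K^{\rm nl}$ is therefore the stronger statement. For a shell of thickness $h$, the behavior of $K$ as $h\to0$ controls the onset of buckling \cite{grtr07}, while rigidity estimates underlie the derivation of two-dimensional theories from nonlinear elasticity \cite{fjm06}. For plates both constants are of order $h^2$.

Grabovsky and Harutyunyan proved that $K\sim h^{3/2}$ for circular cylinders \cite{grha14}, and then for \emph{parabolic} shells, in which one principal curvature is zero and the other never vanishes \cite{grha18}. The corresponding laws for positive and negative Gaussian curvature are $h$ and $h^{4/3}$ \cite{haru17}. Yao \cite{yao-par,yao-hyp} obtained these laws without assuming global principal coordinates, and certain shells of mixed type are treated in \cite{cy-mixed}.

For zero Gaussian curvature two questions have remained open, as far as we know. The first concerns large deformations. For clamped parabolic shells one has $K^{\rm nl}\le Ch^{3/2}$ \cite{yao-low}, while the best lower bound, due to Chen and Yao \cite{cy25}, is of order $h^{15/8+\alpha}$ with any $\alpha>0$. They obtain the exponent $3/2$ only for displacements with $\|\dist(\BI+\nabla\Bu,SO(3))\|^2\le Ch^{9/2+\alpha}$. Recently the same authors proved the sharp law $K^{\rm nl}\sim h^{4/3}$ for minimal and for ruled surfaces of negative curvature \cite{cy26}. That proof uses a positive definite stress field orthogonal to the second fundamental form, and no such field exists on a parabolic surface.

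The second question concerns the zeros of the remaining principal curvature, which occur, for instance, on every closed nonconvex cylinder. If the shell contains a flat piece, then $K\sim h^2$ \cite{grha18}. For convex cylinders whose curvature has finitely many quadratic zeros, Harutyunyan and Rodrigues \cite[Theorem~3.3]{haro22} showed that $C^{-1}h^{12/7}\le K\le Ch^{5/3}$.

We answer both questions with one formula. If the shell is clamped at both ends of its generators, then
\[
K^{\rm nl}\sim K\sim\frac{h^2}{\ell_h^2},
\]
where the length $\ell_h$ is computed from the curvature by (\ref{ell}) below. The constants depend on the curvature only through an upper bound for its modulus, so the shape of the shell may vary with $h$. For parabolic shells the formula gives $K^{\rm nl}\sim h^{3/2}$, and for the cylinders of \cite{haro22} it gives $h^{5/3}$.

The proof is local. We cut the shell along generators into strips of width comparable to $\ell_h$. A generator whose ends are held cannot be deflected without being stretched. In a strip where the strain is large, this alone gives the estimate. In a strip where the strain is small, it bounds the quadratic part of the strain, and what is left is a linear one-dimensional inequality on each cross-section of the strip.

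Several ingredients are borrowed. The reduction to the mid-surface is that of \cite{fjm02,fjm06}. Clamping was used to control the quadratic part of the strain in \cite{cmm06} for membranes, and in \cite{cy26}, together with integration along asymptotic lines, for hyperbolic shells. Reducing a gradient bound to a displacement bound is the idea behind the interpolation inequalities of \cite{grha14,grha18,haru18}. The one-dimensional inequality is motivated by Vlasov's theory of thin-walled beams \cite{vlasov}.

\section{Preliminaries}
\label{sec:2}
We use the principal coordinates of \cite{grha18}, with $z$ taken to be arc length along the generators. Thus we are given a Lipschitz curve $\Bga(\theta)$ and a Lipschitz orthonormal frame $\Be_t(\theta),\Be_\theta(\theta),\Be_z(\theta)$, $\theta\in[0,p]$, such that
\begin{equation}
\label{frame}
\Bga'=b\Be_\theta,\qquad \Be_t'=c\Be_\theta,\qquad \Be_z'=a\Be_\theta,\qquad \Be_\theta'=-c\Be_t-a\Be_z
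\end{equation}
for some functions $a,b,c$ of $\theta$. The shell is
\[
\CC_h=\BX\big(I_h\times(0,p)\times(0,L)\big),\qquad \BX(t,\theta,z)=\Bga+z\Be_z+t\Be_t,\qquad I_h=\left(-\tfrac h2,\tfrac h2\right),
\]
where $\BX$ is one-to-one on the open box. Put $A(\theta,z)=a(\theta)z+b(\theta)$. The principal curvatures of the mid-surface are $0$ and $c/A$. For a cylinder one can take $a=0$, $b=1$, and then $c$ is the curvature of the cross-section. For a truncated cone one can take $a=1$ and $b$ constant. A closed shell is regarded as cut along one generator.

We assume that $a$ and $b$ are Lipschitz, that $c$ is measurable, and that for some $\Lambda\ge1$
\begin{equation}
\label{Lambda}
\Lambda^{-1}\le p,\,L,\,A\le\Lambda,\qquad |a|,\,|a'|,\,|b'|,\,|c|\le\Lambda.
\end{equation}
Unless stated otherwise, the positive constants $C,h_0,r_0,\ell_0$ depend only on $\Lambda$, and $x\sim y$ means $C^{-1}y\le x\le Cy$. We always take $h<h_0$, with $h_0$ so small that in particular $(2\Lambda)^{-1}\le A+tc\le2\Lambda$.

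Functions on $\CC_h$ are identified with functions of $(t,\theta,z)$. Subscripts denote components in the frame, as in $u_z=\Bu\cdot\Be_z$ and $G_{t\theta}=\Be_t\cdot\BG\Be_\theta$, and a comma denotes a partial derivative. If $\BG=\nabla\Bu$ is the Cartesian gradient, then by (\ref{frame})
\begin{equation}
\label{grad}
\Bu_{,t}=\BG\Be_t,\qquad \Bu_{,\theta}=(A+tc)\BG\Be_\theta,\qquad \Bu_{,z}=\BG\Be_z.
\end{equation}
We write $\partial$ for the gradient in $(\theta,z)$. The symbol $\|\cdot\|$ is the norm of $L^2(\CC_h)$. Norms with a subscript are always \emph{averaged}: for a coordinate interval, rectangle or box $U$, we denote by $\av{g}_U$ the mean of $g$ with respect to the coordinates, and $\|g\|_U=\av{|g|^2}_U^{1/2}$. The Jacobian $A+tc$ of $\BX$ is comparable to $1$.

We now define the length that governs the rigidity. For an interval $J\subset[0,p]$ let $f_J$ be the solution of $f''=c$ that is orthogonal in $L^2(J)$ to the affine functions. We call
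\[
\beta(J)=\|f_J\|_J=\min\{\|f\|_J:\ f''=c\}
\]
the \emph{sag} of $J$. For a cylinder and a short interval $J$ it is, to leading order, the root mean square distance of the corresponding arc from a straight line. We set
\begin{equation}
\label{ell}
\ell_h=\max\big\{|J|:\ J\subset[0,p]\text{ is an interval},\ |J|^2\beta(J)\le h\big\}.
\end{equation}
The maximum is attained because $\beta$ depends continuously on the endpoints of $J$. We shall use the bounds
\begin{equation}
\label{fbounds}
\beta(J)\le|J|^2\sup_J|c|,\qquad \sup_J|f_J'|\le\Lambda|J|,\qquad \|f_J'\|_J^2\le C\beta(J).
\end{equation}
The first is Taylor's formula. The second holds because $f_J$, being orthogonal to the affine functions, has at least two zeros, so that $f_J'$ has a zero. The third follows from the first and the interpolation inequality $\|f'\|_J^2\le C(\|f\|_J\|f''\|_J+|J|^{-2}\|f\|_J^2)$.

\section{Main results}
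\label{sec:3}
We consider the spaces $V_h^0\subset V_h\subset V_h^{\rm tan}$ given by
\begin{align*}
V_h^0&=\{\Bu\in H^1(\CC_h;\mathbb R^3):\ \Bu=0\text{ for }z\in\{0,L\}\text{ and for }\theta\in\{0,p\}\},\\
V_h&=\{\Bu\in H^1(\CC_h;\mathbb R^3):\ \Bu=0\text{ for }z=0\},\\
V_h^{\rm tan}&=\{\Bu\in H^1(\CC_h;\mathbb R^3):\ u_\theta=u_z=0\text{ for }z=0\}.
\end{align*}
The last two impose nothing at $\theta=0,p$, and fields in the first are continuous across the cut of a closed shell. All results therefore apply to closed and open shells alike. The \emph{end shortening} of $\Bu\in V_h$ is
\[
d_{\Bu}(t,\theta)=\max\{-u_z(t,\theta,L),0\},
\]
which we regard as a function on $\CC_h$ that does not depend on $z$.

\begin{theorem}[Geometric rigidity]
\label{th:nl}
Assume (\ref{Lambda}). For all $h\in(0,h_0)$ and all $\Bu\in V_h$,
\begin{equation}
\label{nl}
\|\nabla\Bu\|^2\le C\,\frac{\ell_h^2}{h^2}\Big(\|\dist(\BI+\nabla\Bu,SO(3))\|^2+\|d_{\Bu}\|^2\Big).
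\end{equation}
\end{theorem}
No smallness of $\Bu$ is required. The last term vanishes if the edge $z=L$ is clamped, or more generally if $u_z\ge0$ there. In the linear inequality this term is never needed.

\begin{theorem}[Korn inequality]
\label{th:lin}
Assume (\ref{Lambda}). For all $h\in(0,h_0)$ and all $\Bu\in V_h$,
\begin{equation}
\label{lin}
\|\nabla\Bu\|^2\le C\,\frac{\ell_h^2}{h^2}\,\|e(\Bu)\|^2.
\end{equation}
If $\ell_h\le\ell_0$, then (\ref{lin}) holds for all $\Bu\in V_h^{\rm tan}$.
\end{theorem}
Both inequalities are sharp for every shell and every $h<h_0$.

\begin{theorem}[Optimal ansatz]
\label{th:ans}
Assume (\ref{Lambda}). For every $h\in(0,h_0)$ there is a nonzero Lipschitz field $\Bu\in V_h^0$ such that
\[
\|e(\Bu)\|^2+\|\dist(\BI+\nabla\Bu,SO(3))\|^2\le C\,\frac{h^2}{\ell_h^2}\,\|\nabla\Bu\|^2.
\]
\end{theorem}

Let $K_h$ and $K_h^{\rm nl}$ be the constants (\ref{constants}) for the displacements that vanish at $z=0$ and $z=L$. The three theorems give $K_h^{\rm nl}\sim K_h\sim h^2/\ell_h^2$. In the next two corollaries the mid-surface is fixed, $h$ is small, and the constants may depend on the mid-surface.

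\begin{corollary}
\label{cor:exp}
Let $c$ be continuous on $[0,p]$.
\begin{enumerate}
\item[(i)] If $c$ has no zeros, then $K_h^{\rm nl}\sim K_h\sim h^{3/2}$.
\item[(ii)] If $c$ has finitely many zeros $\theta_i$, with $|c(\theta)|\sim|\theta-\theta_i|^{m_i}$ near $\theta_i$, and $m=\max m_i$, then
\[
K_h^{\rm nl}\sim K_h\sim h^{\frac{2m+6}{m+4}}.
\]
\item[(iii)] If $c$ vanishes on an interval, then $K_h^{\rm nl}\sim K_h\sim h^2$. Otherwise $K_h^{\rm nl}/h^2\to\infty$.
\end{enumerate}
\end{corollary}
Thus a simple inflection gives $h^{8/5}$. A quadratic zero gives $h^{5/3}$, which closes the gap between the bounds of \cite{haro22} on the Korn constant of a clamped cylinder. Both spaces of \cite{grha18} are contained in $V_h^{\rm tan}$, and the first of them in $V_h$, so Theorem~\ref{th:lin} contains the first Korn inequalities of that paper.

Since Theorem~\ref{th:nl} needs no condition at $\theta=0,p$, it extends by a covering argument to parabolic shells with a general boundary.

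\begin{corollary}
\label{cor:par}
Let $\widetilde\CS\subset\mathbb R^3$ be an oriented embedded $C^3$ surface with unit normal $\Bn$, zero Gaussian curvature and no flat points. Let $\CS$ be a Lipschitz domain with compact closure in $\widetilde\CS$, and let $\CS_h=\{\Bx+t\Bn(\Bx):\Bx\in\CS,\ t\in I_h\}$. Then
\[
\|\nabla\Bu\|_{L^2(\CS_h)}^2\le\frac{C}{h^{3/2}}\,\|\dist(\BI+\nabla\Bu,SO(3))\|_{L^2(\CS_h)}^2
\]
for all $\Bu\in H^1(\CS_h;\mathbb R^3)$ that vanish on the lateral boundary. The order $h^{-3/2}$ is optimal.
\end{corollary}
This is the inequality of \cite[Theorem~1.1]{cy25} with the sharp exponent $3/2$ in place of $15/8+\alpha$. That theorem is stated for $C^2$ surfaces, while we use one more derivative.

\begin{remark}
The end shortening cannot be omitted from Theorem~\ref{th:nl}. Take $a=0$, $b=p=L=1$ and $c\equiv\sqrt h$, so that $\ell_h\sim h^{1/8}$ and $\ell_h^2/h^2\sim h^{-7/4}$. The cross-section is $\Bga_{\sqrt h}$, where $\Bga_k(\theta)=k^{-1}(\sin k\theta,\cos k\theta-1,0)$ and $\Bga_0(\theta)=(\theta,0,0)$. We flatten this panel and then bend it. Let $\chi(z)$ be a smooth cutoff equal to $1$ near $z=0$ and to $0$ for $z\ge1/3$. Let $\bm\sigma(z)$ be a smooth unit speed curve in the plane $x_1=0$ that equals $(0,0,z)$ for $z\le1/2$ and is not straight. The surface $\bm\rho=\Bga_{\sqrt h\chi(z)}(\theta)+\bm\sigma(z)$ has bounded curvature, and its metric differs from the Euclidean one by $O(h)$. If $\Bn$ is its normal, then $\Bu=\bm\rho+t\Bn-\BX$ lies in $V_h$ and $\dist(\BI+\nabla\Bu,SO(3))\le Ch$. But $|\nabla\Bu|\ge1/C$ on a fixed fraction of the shell, so the ratio of the two squared norms is at least $h^{-2}/C$.
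\end{remark}

\section{Proofs of Theorems~\ref{th:nl} and \ref{th:lin}}
\label{sec:4}
We prove the two theorems together, setting $\iota=1$ for Theorem~\ref{th:nl} and $\iota=0$ for Theorem~\ref{th:lin}. Write
\[
\BG=\nabla\Bu=\BW+\BE.
\]
If $\iota=1$, then $\BI+\BW$ is a measurable choice of a rotation nearest to $\BI+\BG$, so that $|\BE|=\dist(\BI+\BG,SO(3))$. If $\iota=0$, then $\BW$ is the skew part of $\BG$ and $\BE=e(\Bu)$. In both cases
\begin{equation}
\label{W}
\BW+\BW^T=-\iota\,\BW^T\BW,\qquad |\BW|\le C\big(|\BW\Be_\theta|+|\BW\Be_z|\big).
\end{equation}
For $\iota=1$ the inequality holds because rotations preserve the cross product.

\subsection{Reduction to the mid-surface}
We use the following theorem \cite{fjm02,fjm06}. For a bounded Lipschitz domain $U\subset\mathbb R^3$ and $\By\in H^1(U;\mathbb R^3)$ there is $\BR\in SO(3)$ with
\begin{equation}
\label{FJM}
\int_U|\nabla\By-\BR|^2\le C(U)\int_U\dist^2(\nabla\By,SO(3)).
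\end{equation}
The constant is invariant under dilations and can be chosen uniformly for a family of uniformly bi-Lipschitz equivalent domains. Replacing $\BR$ by the mean of $\nabla\By$ does not increase the left side. Applying the resulting inequality to $\By=\Bx+\Bu$ if $\iota=1$, and to $\By=\Bx+\lambda\Bu$ with $\lambda\to0$ if $\iota=0$ (see (\ref{linearize})), we get
\begin{equation}
\label{local}
\int_U|\BG-\BG_U|^2\le C(U)\int_U|\BE|^2,
\end{equation}
where $\BG_U$ is the mean of $\BG$ over $U$. The next lemma is a standard consequence.

\begin{lemma}
\label{lem:M}
Let $\omega$ be a rectangle in the $(\theta,z)$ domain with sides at least $h$, and let $\Sigma=I_h\times\omega$. There is a Lipschitz matrix field $\BM(\theta,z)$ on $\omega$ such that
\[
\|\BG-\BM\|_\Sigma+h\|\partial\BM\|_\Sigma\le C\|\BE\|_\Sigma.
\]
\end{lemma}
\begin{proof}
Divide $\omega$ into equal rectangles with sides between $h/2$ and $h$. For a node $j$ of this grid let $\omega_j$ be the union of the rectangles adjacent to it. On $I_h\times\omega_j$ the Jacobian matrix $(\Be_t,(A+tc)\Be_\theta,\Be_z)$ of $\BX$ is within $Ch$ of a constant matrix that is bounded together with its inverse. Hence $\BX$ is uniformly bi-Lipschitz there, and (\ref{local}) gives a matrix $\BM_j$ with
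\[
\int_{I_h\times\omega_j}|\BG-\BM_j|^2\le C\int_{I_h\times\omega_j}|\BE|^2.
\]
Let $\BM$ be the piecewise bilinear interpolant of the values $\BM_j$. If $j$ and $k$ are corners of a grid rectangle $\omega'$, then
\[
h^3|\BM_j-\BM_k|^2\le C\int_{I_h\times\omega'}\big(|\BG-\BM_j|^2+|\BG-\BM_k|^2\big).
\]
On $\omega'$ we also have $|\BM-\BM_j|+h|\partial\BM|\le C\max_k|\BM_j-\BM_k|$. Summation over $\omega'$ finishes the proof.
\end{proof}

The lemma implies the plate estimate
\begin{equation}
\label{plate}
\|\BG\|\le Ch^{-1}\|\BE\|,\qquad\Bu\in V_h.
\end{equation}
Indeed, extend $\Bu$ by zero to $-(2\Lambda)^{-2}<z<0$, where $A+tc$ is still comparable to $1$. The proof of the lemma uses $\BX$ only on the cells $I_h\times\omega_j$, so it applies to the enlarged box. There $\BG=0$ for $z<0$, so the $L^2$ norm of $\BM$ over $z<0$ is at most $C\|\BE\|$. The Poincar\'e inequality in $z$ now gives $\|\BM\|\le Ch^{-1}\|\BE\|$, and (\ref{plate}) follows.

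\subsection{Decomposition into strips}
Let $r_0\le(2\Lambda)^{-1}$ be small enough for the absorption arguments in Lemmas~\ref{lem:interp} and \ref{lem:1D}, and put $\ell_0=r_0/4$. If $\ell_h>\ell_0$, both theorems follow from (\ref{plate}). So from now on $\ell_h\le\ell_0$, with $\Bu\in V_h$ if $\iota=1$ and $\Bu\in V_h^{\rm tan}$ if $\iota=0$.

Divide $(0,p)$ into $\lfloor p/(6\ell_h)\rfloor$ equal intervals and call their length $3r$. Then $2\ell_h\le r\le4\ell_h\le r_0$. Set
\[
s=\frac h{r^2}.
\]
Since $r>\ell_h$, the definition (\ref{ell}) and (\ref{fbounds}) give
\begin{equation}
\label{sag}
s<\beta(J)\le\Lambda r^2\le1\quad\text{for every interval $J\subset[0,p]$ of length $r$.}
\end{equation}
In particular $h\le r\le L$. Fix one interval $\Theta$ of the partition and put
\[
\omega=\Theta\times(0,L),\qquad\Sigma=I_h\times\omega,\qquad \eps=\|\BE\|_\Sigma+\iota\|d_{\Bu}\|_\Sigma.
\]
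It is enough to prove
\begin{equation}
\label{goal}
r\|\BG\|_\Sigma\le C\eps/s.
\end{equation}
Indeed, this says that $\|\BG\|_\Sigma\le C(r/h)\eps$, and squaring and summing over the strips gives (\ref{nl}) and (\ref{lin}).

Let $\BM$ be the field of Lemma~\ref{lem:M} for $\omega$. We write $\|\cdot\|_z$ for the averaged norm on the cross-section $I_h\times\Theta\times\{z\}$, and we define
\begin{equation}
\label{delta}
\delta(z)=\|\BE\|_z+\|\BG-\BM\|_z+h\|\partial\BM\|_z,\qquad\text{so that}\quad\|\delta\|_{(0,L)}\le C\eps.
\end{equation}
Let
\[
\Bv=\av{\Bu}_{I_h}=w\Be_t+\xi\Be_\theta+\eta\Be_z\in H^1(\omega;\mathbb R^3)
\]
be the average of $\Bu$ over the thickness. By (\ref{grad}) and $\av t_{I_h}=0$,
\begin{equation}
\label{dv}
\Bv_{,\theta}=A\BM\Be_\theta+\Bg_1,\qquad\Bv_{,z}=\BM\Be_z+\Bg_2,\qquad\|\Bg_1\|_z+\|\Bg_2\|_z\le C\delta(z).
\end{equation}

\begin{lemma}
\label{lem:interp}
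We have
\begin{align}
\label{int1}
r\|\BM\Be_\theta\|_z&\le C\big(\|\Bv\|_z+\delta(z)/s+r^2\|\BM\|_z\big)\quad\text{for a.e. }z,\\
\label{int2}
r\big(\|\BG\|_\Sigma+\|\BM\|_\Sigma+\|\BW\|_\Sigma\big)&\le C\big(\|\Bv\|_\Sigma+\eps/s\big).
\end{align}
\end{lemma}
\begin{proof}
If $\Bv'=\Bm+\Bg$ on an interval $J$, then
\begin{equation}
\label{elem}
|J|\,\|\Bm\|_J\le C\big(\|\Bv\|_J+|J|\,\|\Bg\|_J+|J|^2\|\Bm'\|_J\big).
\end{equation}
To see this, let $\chi$ be the tent function on $J$ with mean $1$. Then $\av{\chi\Bm}_J=-\av{\chi'\Bv+\chi\Bg}_J$ and $|\Bm-\av{\chi\Bm}_J|\le|J|\,\|\Bm'\|_J$.

Apply (\ref{elem}) on $\Theta$ with $\Bm=A\BM\Be_\theta$. Since $|\Bm_{,\theta}|\le C(|\partial\BM|+|\BM|)$, $r^2\|\partial\BM\|_z\le\delta(z)/s$ and $r\le1\le1/s$, we get (\ref{int1}). Next divide $(0,L)$ into intervals of length between $r$ and $2r$, and apply (\ref{elem}) on each of them with $\Bm=\BM\Be_z$. This gives $r\|\BM\Be_z\|_\Sigma\le C(\|\Bv\|_\Sigma+\eps/s)$. The fields $\BG$, $\BM$ and $\BW$ differ by at most $C\eps$ in the norm $\|\cdot\|_\Sigma$. By (\ref{W}), the left side of (\ref{int2}) is therefore at most $C(\|\Bv\|_\Sigma+\eps/s+r^2\|\BM\|_\Sigma)$. The last term is absorbed if $r_0$ is small.
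\end{proof}

Thus (\ref{goal}) is reduced to the displacement bound $\|\Bv\|_\Sigma\le C\eps/s$.

\subsection{The generators}
\begin{lemma}
\label{lem:gen}
For every $z$ we have $\|\eta\|_z\le C\eps$. If $\iota=1$, then also
\begin{equation}
\label{taut}
\|\BW\Be_z\|_\Sigma\le C\sqrt\eps,\qquad \|\Bv\|_z\le C(\sqrt\eps+\eps)\quad\text{for every }z.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z(t,\theta)=\int_0^L|\BE|\,dz+\iota d_{\Bu}$, so that $\av Z_\Sigma\le\|Z\|_\Sigma\le C\eps$. By (\ref{grad}) and (\ref{W}),
\[
u_{z,z}=E_{zz}-\frac\iota2|\BW\Be_z|^2,
\]
and $u_z=0$ at $z=0$. If $\iota=0$, this gives $|u_z|\le Z$. If $\iota=1$, then for a.e. $(t,\theta)$
\[
\frac12\int_0^L|\BW\Be_z|^2dz=\int_0^LE_{zz}\,dz-u_z(t,\theta,L)\le Z,
\]
and hence $|u_z|\le2Z$. In this case $\Bu=0$ at $z=0$, so we also have $|\Bu|\le\int_0^L|\BG\Be_z|\,dz\le\sqrt{2LZ}+Z$. All claims follow by averaging in $(t,\theta)$.
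\end{proof}

If $\iota=1$ and $\eps\ge s^2$, then $\sqrt\eps+\eps\le2\eps/s$, and (\ref{goal}) follows at once from (\ref{taut}) and (\ref{int2}). We may therefore assume in the rest of the proof that
\begin{equation}
\label{small}
\iota\eps\le s^2.
\end{equation}

\subsection{The membrane strains}
The linear shear and hoop strains of the mid-surface are, up to a factor,
\begin{align}
\label{Q}
Q&=\Be_z\cdot\Bv_{,\theta}+A\Be_\theta\cdot\Bv_{,z}=\eta_{,\theta}-a\xi+A\xi_{,z}=\eta_{,\theta}+A^2(\xi/A)_{,z},\\
\label{S}
S&=\Be_\theta\cdot\Bv_{,\theta}=\xi_{,\theta}+cw+a\eta.
\end{align}
Call $z$ \emph{good} if $\iota\delta(z)\le s^2$. In the linear case every $z$ is good.

\begin{lemma}
\label{lem:mem}
Under (\ref{small}) we have $r\av{|Q|}_\omega\le C\eps$, and for a.e. good $z$
\[
r^2\av{|S(\cdot,z)|}_\Theta\le C\big(\eps+\delta(z)\big).
\]
\end{lemma}
\begin{proof}
By (\ref{grad}) and $\av t_{I_h}=0$,
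\[
Q=A\av{G_{z\theta}+G_{\theta z}}_{I_h}+c\av{t(G_{z\theta}-M_{z\theta})}_{I_h},\qquad S=\av{(A+tc)G_{\theta\theta}}_{I_h}.
\]
The identity in (\ref{W}) and the Cauchy--Schwarz inequality then give
\begin{equation}
\label{QS}
\av{|Q|}_\omega\le C\big(\eps+\iota\|\BW\Be_\theta\|_\Sigma\|\BW\Be_z\|_\Sigma\big),\qquad
\av{|S(\cdot,z)|}_\Theta\le C\big(\delta(z)+\iota\|\BW\Be_\theta\|_z^2\big).
\end{equation}
This proves the lemma for $\iota=0$.

Let $\iota=1$. By (\ref{small}) we have $\eps\le\eps/s\le\sqrt\eps$. Hence (\ref{taut}), (\ref{int2}) and Lemma~\ref{lem:M} yield
\begin{equation}
\label{apriori}
\sup_z\|\Bv\|_z+r\|\BW\|_\Sigma+r\|\BM\|_\Sigma+r^2\|\partial\BM\|_\Sigma\le C\sqrt\eps.
\end{equation}
Together with $\|\BW\Be_z\|_\Sigma\le C\sqrt\eps$ this gives the bound on $Q$. Moreover,
\[
\sup_z\|\BM\|_z^2\le\|\BM\|_\Sigma^2+2L\|\BM\|_\Sigma\|\partial\BM\|_\Sigma\le C\eps r^{-3},
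\]
so that $r^2\|\BM\|_z\le C\sqrt\eps$ for all $z$. For good $z$ we have $\delta(z)/s\le\sqrt{\delta(z)}$, and (\ref{int1}) gives
\[
r\|\BW\Be_\theta\|_z\le r\|\BM\Be_\theta\|_z+r\delta(z)\le C\big(\sqrt\eps+\sqrt{\delta(z)}\big).
\]
Inserting this in (\ref{QS}) proves the bound on $S$.
\end{proof}

\subsection{The $z=\mathrm{const}$ cross-section}
Lemma~\ref{lem:mem} controls $Q$ and $S$ only in $L^1$, and with losses of $r^{-1}$ and $r^{-2}$. The following inequality, proved in Section~\ref{sec:5}, tolerates exactly these losses.

\begin{lemma}
\label{lem:1D}
Let $\Theta$ be an interval of length $3r$, $r\le r_0$, and suppose that $\beta(J)\ge s>0$ for every interval $J\subset\Theta$ of length $r$. Let $\xi,w,\mu\in H^1(\Theta)$ and $k,g\in L^2(\Theta)$ satisfy
\begin{equation}
\label{ode}
\xi'+cw=k,\qquad w'-c\xi=\mu+g.
\end{equation}
Suppose that for some $D\ge0$
\begin{equation}
\label{data}
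r^2\av{|k|}_\Theta\le D,\qquad r^2\|g\|_\Theta\le D,\qquad|\av{\chi\xi}_\Theta|\le D\|\chi'\|_\Theta\quad\text{for all }\chi\in H_0^1(\Theta).
\end{equation}
Then
\[
\max_\Theta|\xi|+\max_\Theta|w|\le C\big(D/s+r^2\|\mu'\|_\Theta\big).
\]
\end{lemma}

We apply it to $\xi(\cdot,z)$ and $w(\cdot,z)$ for a.e. good $z$. The hypothesis on $\beta$ is (\ref{sag}). Since $\Be_t\cdot\Bv_{,\theta}=w_{,\theta}-c\xi$, formulas (\ref{S}) and (\ref{dv}) show that (\ref{ode}) holds with
\[
k=S-a\eta,\qquad\mu=AM_{t\theta},\qquad g=\Be_t\cdot\Bg_1.
\]
By Lemmas~\ref{lem:gen} and \ref{lem:mem} and by (\ref{dv}), the first two conditions in (\ref{data}) hold with $D=C(\eps+\delta(z))$. For the third we integrate (\ref{Q}), using $\xi=0$ at $z=0$:
\[
\xi(\theta,z)=\int_0^zH\,(Q-\eta_{,\theta})(\theta,\zeta)\,d\zeta,\qquad H=\frac{A(\theta,z)}{A(\theta,\zeta)^2}.
\]
Here $|H|+|H_{,\theta}|\le C$. For $\chi\in H^1_0(\Theta)$ we have $\max|\chi|\le3r\|\chi'\|_\Theta$, and therefore
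\begin{align*}
|\av{\chi\xi(\cdot,z)}_\Theta|&=\left|\int_0^z\av{\chi HQ+(\chi H)_{,\theta}\,\eta}_\Theta\,d\zeta\right|\\
&\le C\Big(r\av{|Q|}_\omega+\sup_\zeta\|\eta\|_\zeta\Big)\|\chi'\|_\Theta\le C\eps\|\chi'\|_\Theta.
\end{align*}
Finally, $r^2\|\mu'\|_\Theta\le C(\delta(z)/s+r^2\|\BM\|_z)$. Lemma~\ref{lem:1D} and the bound on $\eta$ in Lemma~\ref{lem:gen} now give, for a.e. good $z$,
\begin{equation}
\label{section}
\|\Bv\|_z\le C\left(\frac{\eps+\delta(z)}s+r^2\|\BM\|_z\right).
\end{equation}

\subsection{Conclusion of the proof}
If $z$ is not good, then $\iota=1$, and by (\ref{apriori}) and (\ref{small})
\[
\|\Bv\|_z\le C\sqrt\eps\le Cs\le C\delta(z)/s.
\]
Hence (\ref{section}) holds for a.e. $z\in(0,L)$. Taking the $L^2$ norm in $z$ and using (\ref{delta}) and then (\ref{int2}), we find
\[
\|\Bv\|_\Sigma\le C\big(\eps/s+r^2\|\BM\|_\Sigma\big)\le C\big(\eps/s+r\|\Bv\|_\Sigma\big).
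\]
After decreasing $r_0$ once more, which does not affect the constants obtained on the strip, we get $\|\Bv\|_\Sigma\le C\eps/s$. By (\ref{int2}) this implies (\ref{goal}), and Theorems~\ref{th:nl} and \ref{th:lin} are proved.\qed

\section{The one-dimensional inequality}
\label{sec:5}
In this section we prove Lemma~\ref{lem:1D}. The second equation in (\ref{ode}) shows that $w$ is close to an affine function. The first shows that $cw$ is small in a weak sense, and the lower bound on the sag then forces the affine function to be small.

\begin{proof}[Proof of Lemma~\ref{lem:1D}]
Put $T=D/s+r^2\|\mu'\|_\Theta$ and $w_*=\max_\Theta|w|$. By (\ref{fbounds}) we have $s\le\Lambda r^2$, so $D\le\Lambda r^2T$.

\emph{Step 1: reduction to an affine function.} Taking for $\chi$ in (\ref{data}) the tent function with mean $1$, we get $\min_\Theta|\xi|\le CD/r$. By (\ref{ode}) the oscillation of $\xi$ is at most $C(D/r+rw_*)$. Hence
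\begin{equation}
\label{xi}
\max_\Theta|\xi|\le Cr(T+w_*).
\end{equation}
Let $\theta_0$ be the left endpoint of $\Theta$. The second equation in (\ref{ode}) gives $w=q+w_1+w_2+w_3$, where $q$ is affine and
\[
w_1=\int_{\theta_0}^\theta(\mu-\mu(\theta_0)),\qquad w_2=\int_{\theta_0}^\theta g,\qquad w_3=\int_{\theta_0}^\theta c\xi.
\]
These functions satisfy
\begin{equation}
\label{wi}
|w_1|+r|w_1'|+r^2\|w_1''\|_\Theta\le CT,\qquad|w_2|\le CD/r,\qquad|w_3|\le Cr^2(T+w_*).
\end{equation}
With $q_*=\max_\Theta|q|$ we thus have $w_*\le q_*+C(T+r^2w_*)$. We shall prove that
\begin{equation}
\label{q}
q_*\le C(T+r^2w_*).
\end{equation}
For small $r_0$ this gives $w_*\le CT$, and the lemma then follows from (\ref{xi}).

\emph{Step 2: a test function.} We may assume $q_*>0$. The maximum of $|q|$ is attained at an endpoint of $\Theta$, and $|q'|\le2q_*/(3r)$. So $|q|\ge q_*/3$ on the interval $J\subset\Theta$ of length $r$ adjacent to that endpoint. Write $f=f_J$ and $\beta=\beta(J)\ge s$. Since $f$ is orthogonal to the affine functions, there is $\Phi\in H_0^2(J)$ with $\Phi''=f$. It satisfies $|\Phi'|\le r\beta$ and $|\Phi|\le r^2\beta$. Hence $\psi=q_*\Phi/q$ belongs to $H_0^2(J)$ and
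\begin{equation}
\label{psi}
|\psi|\le Cr^2\beta,\qquad|\psi'|\le Cr\beta,\qquad\|\psi''\|_J\le C\beta.
\end{equation}
As $c=f''$, two integrations by parts give
\begin{equation}
\label{main}
q_*\beta^2=q_*\av{\Phi f''}_J=\av{\psi cq}_J=\av{\psi cw}_J-\sum_{i=1}^3\av{\psi cw_i}_J.
\end{equation}

\emph{Step 3: the four terms in (\ref{main}).} The function $\psi'$, extended by zero, is in $H_0^1(\Theta)$. By (\ref{ode}), (\ref{data}) and (\ref{psi}),
\[
|\av{\psi cw}_J|=|\av{\psi k}_J+\av{\psi'\xi}_J|\le C\beta D.
\]
By (\ref{wi}) and (\ref{psi}),
\[
|\av{\psi cw_1}_J|=|\av{f(\psi w_1)''}_J|\le C\beta^2T,\qquad|\av{\psi cw_2}_J|\le C\beta D.
\]
For the last term a pointwise bound is not enough, because $\beta$ may be much smaller than $r^2$. We use instead $f'w_3'=f'f''\xi=\frac12((f')^2)'\xi$ and integrate by parts:
\begin{align*}
\av{\psi cw_3}_J&=-\av{f'\psi'w_3}_J-\av{\psi f'w_3'}_J\\
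&=\av{f(\psi''w_3+\psi'c\xi)}_J+\tfrac12\av{(f')^2(\psi'\xi-\psi cw)}_J+\tfrac12\av{(f')^2\psi k}_J.
\end{align*}
By (\ref{xi}), (\ref{wi}) and (\ref{psi}), the first term on the last line is at most $C\beta^2r^2(T+w_*)$ in modulus. So is the second, because $\|f'\|_J^2\le C\beta$ by (\ref{fbounds}). The third is at most $C\beta D$, because $|f'|\le C$.

Altogether $q_*\beta^2\le C(\beta D+\beta^2T+\beta^2r^2w_*)$. Since $D\le sT\le\beta T$, this proves (\ref{q}).
\end{proof}

\section{Proof of Theorem~\ref{th:ans}}
\label{sec:6}
As in \cite{tosm01,grha18}, we look for a displacement that is affine in $t$ and has no transverse strain and no membrane shear. Localized fields give the upper bound $h^{5/3}$ in \cite{haro22}. The formulas of \cite{grha18} involve division by $c$, which is not possible here. We prescribe instead the rotation of the cross-section and integrate.

Let $J=[\theta_1,\theta_2]$ attain the maximum in (\ref{ell}). Put $r=|J|=\ell_h\le\Lambda$, $f=f_J$ and $\beta=\beta(J)\le h/r^2$. Fix once and for all a five-dimensional subspace of $C_c^\infty(0,1)$. For $N_0$ in this subspace let $N(\theta)=r^{-1}N_0((\theta-\theta_1)/r)$, and define on $J$
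\begin{gather*}
\xi_0(\theta)=-\int_{\theta_1}^\theta\sin\big(f'(\theta)-f'(\sigma)\big)N(\sigma)\,d\sigma,\qquad \eta_a(\theta)=\int_{\theta_1}^\theta a\xi_0,\\
w_0(\theta)=\int_{\theta_1}^\theta\cos\big(f'(\theta)-f'(\sigma)\big)N(\sigma)\,d\sigma,\qquad \eta_b(\theta)=\int_{\theta_1}^\theta b\xi_0.
\end{gather*}
These functions are Lipschitz, vanish at $\theta_1$, and satisfy
\begin{equation}
\label{ode0}
\xi_0'+cw_0=0,\qquad w_0'-c\xi_0=N.
\end{equation}
Their values at $\theta_2$ are four linear functionals of $N_0$. We choose $N_0$ of unit $L^2$ norm on which all four vanish, and we extend the functions by zero to $[0,p]$. Since all norms on the fixed subspace are equivalent,
\begin{equation}
\label{N}
\|N\|_J=1/r,\qquad r|N|+r^2|N'|+|\xi_0|+|w_0|+r|w_0'|\le C.
\end{equation}

We claim that
\begin{equation}
\label{etaab}
\|\eta_a\|_J+\|\eta_b\|_J\le C\beta.
\end{equation}
Let $Y=\int_{\theta_1}^\theta N$, so that $|Y|\le C$. From $|\sin x-x|\le x^2/2$ and (\ref{fbounds}) we get
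\[
\xi_0=-f'Y+\int_{\theta_1}^\theta f'N+\rho=-(fY)'+2fN-\int_{\theta_1}^\theta fN'+\rho,\qquad|\rho|\le C\big((f')^2+\beta\big).
\]
By (\ref{N}) and (\ref{fbounds}), the modulus of each of the last three terms has integral at most $C\beta$ over $J$. Thus $\Xi=\int_{\theta_1}^\theta\xi_0$ satisfies $|\Xi|\le C(|f|+\beta)$, and $\|\Xi\|_J\le C\beta$. Since $\eta_a=a\Xi-\int_{\theta_1}^\theta a'\Xi$, and likewise for $\eta_b$, the claim follows.

Let $\phi(z)=\phi_0(z/L)$ with a fixed nonzero $\phi_0\in C_c^\infty(0,1)$. The ansatz is $\Bu=\Bv+t\Bnu$, where
\[
\Bv=w_0\phi\,\Be_t+\xi_0\phi\,\Be_\theta+\eta\,\Be_z,\qquad
\eta=-\eta_b\phi'-\eta_a(z\phi'-\phi),\qquad
\Bnu=-\frac{N\phi}A\Be_\theta-w_0\phi'\Be_z.
\]
It is Lipschitz, lies in $V_h^0$, and vanishes outside $\Sigma=I_h\times J\times(0,L)$. By (\ref{frame}) and (\ref{ode0}),
\[
\Bv_{,\theta}=N\phi\,\Be_t+a\eta\,\Be_\theta-A\xi_0\phi'\,\Be_z,\qquad \Be_t\cdot\Bnu_{,\theta}=\frac{cN\phi}A,\qquad\Be_t\cdot\Bnu_{,z}=0,
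\]
and $|\partial\Bnu|\le C/r^2$ by (\ref{N}). From (\ref{grad}) we now read off the components of $\BG=\nabla\Bu$:
\begin{gather*}
G_{tt}=0,\qquad G_{t\theta}=-G_{\theta t}=\frac{N\phi}A,\qquad G_{tz}=-G_{zt}=w_0\phi',\\
G_{\theta\theta}=\frac{a\eta}{A+tc}+O\Big(\frac h{r^2}\Big),\qquad G_{zz}=\eta_{,z}+O\Big(\frac h{r^2}\Big),\qquad
G_{\theta z}+G_{z\theta}=\frac{tc\,\xi_0\phi'}{A+tc}+O\Big(\frac h{r^2}\Big).
\end{gather*}
By (\ref{etaab}) and (\ref{N}),
\[
\|e(\Bu)\|_\Sigma\le C\Big(\beta+\frac h{r^2}\Big)\le\frac{Ch}{r^2},\qquad\|\nabla\Bu\|_\Sigma\ge\|G_{t\theta}\|_\Sigma\ge\frac1{Cr}.
\]
Hence $\|e(\Bu)\|\le C(h/\ell_h)\|\nabla\Bu\|$. By (\ref{linearize}) and dominated convergence, $\lambda\Bu$ has the required property for all sufficiently small $\lambda>0$.\qed

\section{Proofs of the corollaries}
\label{sec:7}
In this section the constants may depend on the mid-surface.

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
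For (i) and (ii) we must show that $\ell_h\sim h^{1/(m+4)}$, where $m=0$ in case (i). Let $J$ be a short interval, with an endpoint at a zero of order $m$ in case (ii). By (\ref{fbounds}) we have $|J|^2\beta(J)\le C|J|^{m+4}$, and so $\ell_h\ge h^{1/(m+4)}/C$.

Conversely, if $c$ has $n$ zeros, any interval $J$ contains an open interval of length $|J|/(n+1)$ that is free of zeros. On its middle third $J'$ the function $c$ has one sign and $|c|\ge|J|^m/C$. Let $\psi$ be a fixed nonnegative bump function rescaled to $J'$. Then
\[
|J|^m/C\le|\av{c\psi}_J|=|\av{f_J\psi''}_J|\le C\beta(J)|J|^{-2}.
\]
Hence $|J|^2\beta(J)\le h$ implies $|J|\le Ch^{1/(m+4)}$.

For (iii), note that $\ell_h\ge|J|$ if $c=0$ on $J$. Conversely, if $\ell_h$ does not tend to zero, then a sequence of maximizing intervals converges to a nondegenerate interval $J$ with $\beta(J)=0$, and $c=0$ on $J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:par}]
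The nonzero principal curvature $\kappa$ and the principal directions of $\widetilde\CS$ are of class $C^1$. It is classical that the integral curves of the direction of zero curvature are straight segments along which $\Bn$ is constant \cite[Section~5-8]{docarmo}.

Let $\Bx\in\overline\CS$. The maximal such curve through $\Bx$ leaves the compact set $\overline\CS$ in both directions, since otherwise $\overline\CS$ would contain a half-line. Choose a compact segment of it that contains $\Bx$ and has both endpoints outside $\overline\CS$, and let $L$ be its length. Let $\Bga$ be a short arc of the other line of curvature, centered at one endpoint and parametrized by arc length. Put $\Be_t=\Bn\circ\Bga$ and $\Be_\theta=\Bga'$, and let $\Be_z$ be the direction of the generators. Then (\ref{frame}) holds with $b=1$, $c=\kappa\circ\Bga$ and a continuous function $a$.

The map $(\theta,z)\mapsto\Bga+z\Be_z$ is a flow box of a $C^1$ vector field. So, if the arc is short enough, it is one-to-one, it satisfies $A>0$, its image is a neighborhood of $\Bx$ in $\widetilde\CS$, and the edges $z=0,L$ do not meet $\overline\CS$. From $\kappa=c/(1+az)$ we get $aL=\kappa(\theta,0)/\kappa(\theta,L)-1$, so $a\in C^1$. Thus (\ref{Lambda}) holds for some $\Lambda$, and $\ell_h\sim h^{1/4}$ as above.

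Finitely many such patches cover $\overline\CS$. Extended by zero, $\Bu$ is an $H^1$ field on the shell over each patch and vanishes at $z=0$ and $z=L$. Adding the inequalities (\ref{nl}) for these shells proves the estimate. Optimality follows from Theorem~\ref{th:ans}, applied to a small patch contained in $\CS$.
\end{proof}

\end{document}
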